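\documentclass[aps,prb,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Electron Scattering Through a Many--Level Quantum Dot:\\
A Phase Lapse in Every Valley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transmission phase of a quantum dot with any number of levels is derived
at a finite temperature $T$, in the limit of a large charging energy, with all
orders of the tunneling under control. It is shown that for generic couplings
{\em every} Coulomb valley contains an odd number of phase lapses. If the
levels are spread over less than an explicit fraction of $T$, there is exactly
one lapse per valley. It equals $-\pi$ and has an arctangent profile. For
degenerate levels and wide bands its half width crosses over from the total
level width to $\pi T$ as the temperature is lowered.
\end{abstract}

\pacs{73.23.Hk, 73.23.-b, 73.63.Kv}
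\maketitle

Interference experiments on Coulomb blockaded quantum dots
\cite{Yacoby,Schuster} have found a strikingly regular transmission phase,
$\theta$. As a function of the gate voltage it climbs by $\pi$ across a
resonance and falls back by $\pi$ in the following valley. This pattern
repeats itself over many resonances, although the signs of the dot--lead
couplings are expected to vary at random from level to level. The regularity
is lost in few--electron dots \cite{Avinun}, and in large dots the sequences
of lapses are occasionally interrupted \cite{Edlbauer}.

Oreg and Gefen \cite{OG} showed that the charging energy, combined with a
finite temperature, produces such a lapse. They treated two levels to second
order in the couplings, with a broadening inserted by hand, and suggested that
the effect extends to more levels. Later work includes an approximate sign sum
rule for disordered dots \cite{Baltin}, population switching between one broad
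level and several narrow ones \cite{SI}, analyses of the two--level dot with
general couplings \cite{Golosov,Kashcheyevs,SI2,Karrasch2}, and statistical
results for chaotic wave functions \cite{Molina}. Closest to our subject is
the renormalization group study of Karrasch et al.\ \cite{Karrasch}. For two,
three and four levels with generic couplings, mainly at zero temperature, they
found numerically one lapse per valley once the level spacing is below the
level width. We are not aware of a derivation which covers an arbitrary number
of levels with arbitrary couplings.

Here we give such a derivation, for any positive temperature, in the limit
where the charging energy is large compared with the other scales of the dot.
The level widths may be large or small compared with the temperature and with
the level spacing. We first show that every valley contains an odd number of
lapses, whatever the spectrum and the residual interactions in the dot. We
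then find a condition, Eq.~(\ref{eq:cond}), under which the lapse is unique
and points downward. It involves neither the number of levels nor the overall
strength of the tunneling. We also obtain the shape and the width of the
lapse, and show by an example that uniqueness and direction can both fail at
lower temperatures.

We consider $n\ge2$ spinless levels attached to two leads, $\alpha=L,R$, with
the Hamiltonian $H=H_L+H_R+H_D+H_T$, where
\begin{align}
H_\alpha&=\int_{-\kappa U}^{\kappa U}d\varepsilon\,\varepsilon\,
c_\alpha^\dagger(\varepsilon)c_\alpha(\varepsilon),&
H_D&=H'+\frac U2(\hat N-N_g)^2,\label{eq:model}\\
H_T&=\sum_\alpha\left(D_\alpha^\dagger\psi_\alpha+
\psi_\alpha^\dagger D_\alpha\right),&
D_\alpha&=\sum_{j=1}^n v_{\alpha j}d_j .
\end{align}
Here $\psi_\alpha=\pi^{-1/2}\int d\varepsilon\,c_\alpha(\varepsilon)$, the
Fermi energy is zero, and $\kappa>0$ is the half bandwidth in units of the
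charging energy $U$. The operator $H'$ is any real Hamiltonian of the dot
which conserves its charge $\hat N=\sum_jd_j^\dagger d_j$. The couplings form
two real vectors, $v_L$ and $v_R$, in terms of which we define
\begin{equation}
\Gamma_{\alpha\alpha'}=v_\alpha\cdot v_{\alpha'},\qquad
\Gamma=\Gamma_{LL}+\Gamma_{RR},\qquad
r=\frac{\Gamma_{RL}}{|v_L|\,|v_R|}.
\end{equation}
Thus $\Gamma$ is the sum of the half widths of all levels. Our only assumption
on the couplings is $\Gamma_{RL}\neq0$. Since reversing $v_R$ merely reverses
the transmission amplitude, we take $\Gamma_{RL}>0$. The valley with $N$
electrons, $1\le N\le n-1$, is parameterized by
\begin{equation}
N_g=N-\tfrac12+x,\qquad 0<x<1 .
\end{equation}
The adjacent resonances are at $x=0$ and $x=1$.

The amplitude is determined by the exact equilibrium propagator
\begin{equation}
{\cal G}_{\alpha\alpha'}(z)=\frac1Z\,{\rm Tr}\left[e^{-(\beta-z)H}D_\alpha
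e^{-zH}D_{\alpha'}^\dagger\right]
=\int A_{\alpha\alpha'}(d\omega)\,\frac{e^{-z\omega}}{1+e^{-\beta\omega}},
\label{eq:prop}
\end{equation}
where $\beta=1/T$ and $0<{\rm Re}\,z<\beta$ \cite{Continuum}. The spectral
measure $A$ is a real, symmetric and positive $2\times2$ matrix. As in
Refs.~\cite{OG,Karrasch}, the measured quantity is the thermal average
\begin{equation}
t=|t|e^{i\theta}=\int d\varepsilon\,[-f'(\varepsilon)]
\int\frac{A_{RL}(d\omega)}{\omega-\varepsilon-i0},
\label{eq:t}
\end{equation}
with $f$ the Fermi function. A constant prefactor has been dropped, so that
across an isolated Breit--Wigner resonance $\theta$ goes from $0$ to $\pi$.

We now let $U\to\infty$ at fixed $n$, $H'$, $v_\alpha$, $T$ and $\kappa$.
Uniform convergence in $x$ will always refer to closed subintervals of
$(0,1)$. The limit is expressed through the following operators on the
$N$--electron states of the dot:
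\begin{gather}
H_x=H'+\lambda(x)Y,\qquad Y=\sum_\alpha D_\alpha^\dagger D_\alpha,\qquad
\lambda(x)=\frac1\pi\ln\frac{x(\kappa+1-x)}{(1-x)(\kappa+x)},\label{eq:Hx}\\
Q_{\alpha\alpha'}=xD_\alpha D_{\alpha'}^\dagger-(1-x)D_{\alpha'}^\dagger
D_\alpha=x\Gamma_{\alpha\alpha'}-D_{\alpha'}^\dagger D_\alpha .
\end{gather}
The function $\lambda$ runs from $-\infty$ to $\infty$, with $\lambda'>0$ and
$\lambda(1-x)=-\lambda(x)$. Let $\langle\cdots\rangle_x$ be the canonical
average with $H_x$, and let $Q(z)=e^{zH_x}Qe^{-zH_x}$. We define
\begin{equation}
F(x)=\langle Q_{RL}\rangle_x,\qquad
I(x)=\frac{\pi T}{2}\int_{-\infty}^\infty\frac{ds}{\cosh^2\pi Ts}
\sum_{\mu=L,R}\left\langle Q_{R\mu}(\tfrac\beta2+is)\,
Q_{L\mu}^\dagger\right\rangle_x .
\label{eq:FI}
\end{equation}
Writing $\tilde U=Ux(1-x)$, we shall prove that, uniformly in $x$,
\begin{equation}
\tilde U^2\,t=\tilde U F_U(x)+B(x)+iI(x)+o(1).
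\label{eq:main}
\end{equation}
Here $B$ is real and continuous, $F_U$ is real, and $F_U\to F$, $F_U'\to F'$
uniformly.

The ingredients of Eq.~(\ref{eq:main}) are familiar. The term $\lambda Y$ is
Haldane's level shift \cite{Haldane}, introduced into this problem in
Ref.~\cite{SI} and obtained for a general two--level dot in
Refs.~\cite{Kashcheyevs,SI2}. The function $F$ is an elastic cotunneling
amplitude \cite{OG,Baltin}, and $I$ is what the optical theorem yields for the
Schrieffer--Wolff Hamiltonian \cite{SW}. We have to verify that nothing else
contributes when $\Gamma/T$ is not small. This must be done to order $U^{-2}$
in ${\rm Im}\,t$, since that is the order which decides the direction of a
lapse.

To this end we expand both exponentials of Eq.~(\ref{eq:prop}) in $H_T$, along
the two {\em straight} segments $0\to z$ and $z\to\beta$. On such a contour
charge excitations are damped even for complex $z$. A term of order $2m$ has
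$2m$ tunneling vertices. Together with the two external operators they cut the
closed contour into $2m+2$ intervals. By the length of an interval we mean the
real part, $\tau_l$, of its duration, so that $\sum_l\tau_l=\beta$. We call an
interval odd or even according to the parity of $\hat N-N$ on it. The two
kinds alternate, hence there are $m+1$ of each. Below, $c$ stands for
constants independent of $m$ and $U$. They may depend on the slopes of the two
segments, but are the same for all real $z$. The number of terms of order $2m$
is at most $c^{m+1}$.

We subtract the charging energy of $N$ electrons from $H_D$, shift $H'$ to be
nonnegative, and divide by the partition function of the leads. Each term is
then, up to a sign, a trace over the dot times a free average, $W$, of $2m$
lead operators. The trace is bounded by $c^{m+1}$ times a factor
$e^{-aU\tau_l}$ for each interval with $\hat N\ne N$, where $a=\min(x,1-x)$.
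The average $W$ obeys Wick's theorem. Both contractions within a lead,
$\langle\psi(\zeta)\psi^\dagger\rangle$ and
$\langle\psi^\dagger(\zeta)\psi\rangle$, are given by
\begin{equation}
g(\zeta)=\frac1\pi\int_{-\kappa U}^{\kappa U}
\frac{e^{-\zeta\varepsilon}\,d\varepsilon}{1+e^{-\beta\varepsilon}},\qquad
|g(\zeta)|\le\frac{T}{\sin(\pi T\,{\rm Re}\,\zeta)},
\end{equation}
and for $U\to\infty$
\begin{equation}
g(\zeta)\to\frac{T}{\sin\pi T\zeta},\qquad
\frac{g(u/U)}{U}\to\frac1\pi\int_0^\kappa e^{-uy}\,dy .
\label{eq:g}
\end{equation}

We need two bounds on $W$. Since $\|\psi_\alpha\|^2=2\kappa U/\pi$, H\"older's
inequality for traces gives
\begin{equation}
|W|\le(cU)^m .
\label{eq:W1}
\end{equation}
If two intervals of length at least $\ell$ split the lead operators into two
groups of odd size, then also
\begin{equation}
|W|\le m^2(cU)^{m-1}/(2\ell).
\label{eq:W2}
\end{equation}
To see this we use an interpolation known from cluster expansions
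\cite{Brydges}. Introduce an independent copy $\psi'$ of the leads, and
replace $\psi$ by $p\psi+\sqrt{1-p^2}\,\psi'$ in one group. This preserves all
norms, and its only effect is to multiply the contractions between the groups
by $p$. At $p=0$ the average vanishes, the groups being odd. Its derivative
with respect to $p$ is a sum of at most $m^2$ terms. Each is a contraction
between the groups, bounded by $1/(2\ell)$, times the average of the remaining
$2m-2$ operators, to which Eq.~(\ref{eq:W1}) applies. Integration over
$0\le p\le1$ gives Eq.~(\ref{eq:W2}).

Put $\sigma=\min({\rm Re}\,z,\beta-{\rm Re}\,z)$. We divide the domain of
integration according to which interval is the longest on each of the two
segments, and use the other $2m$ lengths as variables. The two selected
lengths are at least $\sigma/(2m+1)$. If $q$ of the selected intervals are
odd, integration over the remaining odd and even intervals yields at most
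\begin{equation}
(aU)^{-(m+1-q)}\,\frac{\beta^{m-1+q}}{(m-1+q)!}.
\label{eq:volume}
\end{equation}
There are two cases.

(1) Both selected intervals carry the charge $N$. Then $q=0$. On either side
between them lies an even number of dot operators, exactly one of which is
external. The lead operators therefore form two odd groups, and
Eqs.~(\ref{eq:W2}) and (\ref{eq:volume}) bound the contribution by
$c^{m+1}/(m!\,U^2\sigma)$.

(2) A selected interval carries another charge. By Eqs.~(\ref{eq:W1}) and
(\ref{eq:volume}) the contribution is at most $c^{m+1}U^{q-1}/m!$ times the
damping factor of that interval. If such an interval lies on the longer
segment, this factor is at most $e^{-aU\beta/(4m+2)}$, while $q\le2$. If not,
it is at most $e^{-aU\sigma/(2m+1)}$, while $q\le1$.

In both cases, for $U\ge T$,
\begin{equation}
\left|\,\text{contribution of order }2m\,\right|\le
\frac{c^{m+1}}{m!\,(U\sigma)^2},
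\label{eq:dom}
\end{equation}
and at fixed $m$ and $z$ case (2) is exponentially small in $U$. We shall also
need the partition function and the Matsubara component
\begin{equation}
\hat{\cal G}_{\alpha\alpha'}=\int_0^\beta d\tau\,e^{i\pi T\tau}
{\cal G}_{\alpha\alpha'}(\tau)
=\int\frac{A_{\alpha\alpha'}(d\omega)}{\omega-i\pi T}.
\end{equation}
For these only the total length is fixed. Eliminating one even interval and
using Eq.~(\ref{eq:W1}), we bound the order $2m$ by $c^{m+1}/m!$ for $Z$, and
by $c^{m+1}/(m!\,U)$ for the numerator of $\hat{\cal G}$. Terms of $Z$ in
which the origin of time falls in an odd interval are smaller by a factor
$1/U$.

Now write the duration of each odd interval as $u/U$. After multiplication by
$1$, $U$ and $U^2$, respectively, the integrands of $Z$, of $\hat{\cal G}$ and
of case (1) of ${\cal G}$ are bounded by integrable functions which do not
depend on $U$. Their integrals are summable over $m$. By dominated convergence
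we may take the limit inside all sums and integrals. In this limit every even
interval must carry the charge $N$, and every odd interval shrinks to a
{\em pair} of operators at one point. By Eq.~(\ref{eq:g}), a contraction
inside a pair is of order $U$, whereas a contraction between different pairs
stays finite. Only the Wick terms with the largest possible number of
contractions inside pairs survive.

A pair of two vertices, integrated over $u$, gives
\begin{equation}
\frac1\pi\sum_\alpha\left[D_\alpha D_\alpha^\dagger\ln\frac{\kappa+1-x}{1-x}
+D_\alpha^\dagger D_\alpha\ln\frac{\kappa+x}{x}\right]
=-\lambda(x)Y+{\rm const},
\end{equation}
irrespective of the slope of the contour. The sum over the number and the
positions of such pairs is the Dyson series which replaces $H'$ by $H_x$. The
constant cancels against $Z$, whose limit is positive. In $\hat{\cal G}$ the
two external operators must form a pair with each other, since otherwise a
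factor $U$ is lost. They do so near $\tau=0$, where they give
$D_\alpha D_{\alpha'}^\dagger/[U(1-x)]$, or near $\tau=\beta$, where they give
$-D_{\alpha'}^\dagger D_\alpha/(Ux)$. In ${\cal G}(z)$ each external operator
is paired with the vertex before it or with the one after it. This replaces
$D_\alpha$ by
\begin{equation}
\sum_\mu\left[-\frac{D_\alpha D_\mu^\dagger}{U(1-x)}
+\frac{D_\mu^\dagger D_\alpha}{Ux}\right]\psi_\mu
=-\frac1{\tilde U}\sum_\mu Q_{\alpha\mu}\psi_\mu ,
\end{equation}
and $D_{\alpha'}^\dagger$ by the corresponding adjoint. The two lead operators
left over are contracted with each other. We arrive at
\begin{align}
\tilde U\hat{\cal G}_{\alpha\alpha'}&\to\langle Q_{\alpha\alpha'}\rangle_x,
\label{eq:lim1}\\
\tilde U^2{\cal G}_{\alpha\alpha'}(z)&\to\frac{T}{\sin\pi Tz}
\sum_\mu\langle Q_{\alpha\mu}(z)Q_{\alpha'\mu}^\dagger\rangle_x .
\label{eq:lim2}
\end{align}
The argument is unchanged if $x$ varies with $U$ and tends to a point of
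$(0,1)$, so the convergence is uniform. The derivation of Eq.~(\ref{eq:lim1})
involves real durations only. It therefore holds also for complex $x$ close to
the real axis, with ${\rm Re}\,x$ in the definition of $a$. By Cauchy's
formula the derivatives with respect to $x$ converge as well. Thus
$F_U=\tilde U\,{\rm Re}\,\hat{\cal G}_{RL}$ has the properties stated after
Eq.~(\ref{eq:main}).

It remains to return to real energies. We have
\begin{equation}
t-{\rm Re}\,\hat{\cal G}_{RL}=\int A_{RL}(d\omega)\chi(\omega),\qquad
\chi(\omega)=\int\frac{-f'(\varepsilon)\,d\varepsilon}{\omega-\varepsilon-i0}
-\frac{\omega}{\omega^2+\pi^2T^2}.
\label{eq:chi}
\end{equation}
Since $-f'$ is even, normalized, smooth and rapidly decaying, $\chi$ is
continuous and $O(|\omega|^{-3})$ at infinity. The Fourier transform of the
measure $\tilde U^2A/[2\cosh(\beta\omega/2)]$ is
$\tilde U^2{\cal G}(\beta/2+is)$. By Eq.~(\ref{eq:lim2}) and L\'evy's
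continuity theorem, applied to the quadratic forms of the positive matrix $A$,
this measure converges weakly. Next, Eq.~(\ref{eq:dom}) at $z=1/\Omega$ and at
$z=\beta-1/\Omega$ gives
$U^2A_{\alpha\alpha}([-\Omega,\Omega])\le c\,\Omega^2$ for all $\Omega\ge2T$.
As $|A_{RL}|\le(A_{LL}+A_{RR})/2$, the energies $|\omega|>\Omega$ contribute
at most $c/(U^2\Omega)$ to Eq.~(\ref{eq:chi}). It follows that
$\tilde U^2(t-{\rm Re}\,\hat{\cal G}_{RL})$ converges, again uniformly and to
a continuous function. We call the real part of the limit $B$. The imaginary
part is found from the exact relation
\begin{equation}
{\rm Im}\,t=\pi\int A_{RL}(d\omega)[-f'(\omega)]
=\frac\pi2\int ds\,\frac{{\cal G}_{RL}(\beta/2+is)}{\cosh\pi Ts},
\end{equation}
and by Eq.~(\ref{eq:lim2}) it equals $I(x)$. This proves Eq.~(\ref{eq:main}).

The origin of the lapses is best seen after a singular value decomposition of
the couplings, as used for two levels in Ref.~\cite{Kashcheyevs}:
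\begin{equation}
v_L=\sqrt{\Gamma_1}\cos\varphi\;e_1-\sqrt{\Gamma_2}\sin\varphi\;e_2,\qquad
v_R=\sqrt{\Gamma_1}\sin\varphi\;e_1+\sqrt{\Gamma_2}\cos\varphi\;e_2 .
\label{eq:svd}
\end{equation}
The orbitals $e_1,e_2$ are orthonormal and $\Gamma_1\ge\Gamma_2\ge0$. With
$\rho=\sin\varphi\cos\varphi$ we have $\Gamma=\Gamma_1+\Gamma_2$ and
$\Gamma_{RL}=\rho(\Gamma_1-\Gamma_2)$. Our assumption therefore implies
$\rho>0$ and $\Gamma_1>\Gamma_2$. If $b_1,b_2$ annihilate electrons in the two
orbitals, then $Y=\Gamma_1b_1^\dagger b_1+\Gamma_2b_2^\dagger b_2$. The level
shift pulls $e_1$ below all other orbitals at the beginning of each valley,
and lifts it above them at the end. This one orbital fixes the sign of $t$ at
both ends of all valleys. It plays the role of the broad level assumed in
Ref.~\cite{SI} and found numerically in Ref.~\cite{Karrasch}.

Let us make this precise. For $x\to0$ we have $\lambda\to-\infty$, and the
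Gibbs state of $H_x$ concentrates on the highest eigenspace of $Y$. There
$e_1$ is occupied, because $N\ge1$. Hence
$\langle b_1^\dagger b_2\rangle_x\to0$, and
\[
\langle D_L^\dagger D_R\rangle_x=
\rho\left(\Gamma_1-\Gamma_2\langle b_2^\dagger b_2\rangle_x\right)+o(1)
\ge\Gamma_{RL}+o(1).
\]
For $x\to1$ the state concentrates on the lowest eigenspace of $Y$. There
$e_1$ is empty, because $N\le n-1$, so that
$\langle D_L^\dagger D_R\rangle_x\le o(1)$. Consequently
\begin{equation}
\limsup_{x\to0}F(x)\le-\Gamma_{RL},\qquad
\liminf_{x\to1}F(x)\ge\Gamma_{RL}.
\label{eq:ends}
\end{equation}
Being analytic on $(0,1)$, $F$ has finitely many zeros and an odd number of
sign changes. Since $\tilde Ut\to F$, we have obtained our first result
\cite{Spin}.

(I) {\em For any $n$, any $H'$, any $T>0$ and any couplings with
$\Gamma_{RL}>0$, the limiting phase (mod $2\pi$) is $\pi$ at the beginning and
$0$ at the end of every valley. In between it switches between these two
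values an odd number of times.}

All resonances are thus in phase. For comparison with Ref.~\cite{OG}, take two
levels a distance $\Delta$ apart, put $y_j=v_{Rj}v_{Lj}$ with $j=1$ the lower
level, and let $\Gamma/T\to0$ at fixed $x$. Then
\begin{equation}
\frac{F}{\Gamma_{RL}}\to x-\frac12-
\frac{y_1-y_2}{2(y_1+y_2)}\tanh\frac{\Delta}{2T}.
\end{equation}
This has a zero in the valley when $|y_1-y_2|\tanh(\Delta/2T)<|y_1+y_2|$,
which for $\Delta\ll T$ is the condition of Ref.~\cite{OG}. According to (I)
the lapse survives at large $U$ even when this condition is violated. It then
lies close to one end of the valley.

From here on we specialize to the constant interaction model,
$H'=\sum_{jk}h_{jk}d_j^\dagger d_k$, with levels
$\epsilon_1\le\dots\le\epsilon_n$ and total spread $w=\epsilon_n-\epsilon_1$.
Then $H_x$ describes $N$ independent fermions with the single particle
Hamiltonian
\begin{equation}
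K=h+\lambda\left(\Gamma_1e_1e_1^T+\Gamma_2e_2e_2^T\right),
\end{equation}
whose eigenvalues we denote by $E_1\le\dots\le E_n$. A common shift of the
levels affects neither $F$ nor $I$, so we may assume $\|h\|=w/2$.

For $2\le N\le n-2$ all lapses lie in the window
\begin{equation}
|\lambda(x)|\le 2(w+T\ln n)/\Gamma_{RL},
\label{eq:window}
\end{equation}
which shrinks to the center of the valley for strongly coupled dots. Indeed,
let $\lambda>0$ and let $Z_N(\lambda)$ be the canonical partition function of
$K$. A perturbation of rank two satisfies $E_j\le\epsilon_{j+2}$. Any
configuration of the bare levels is turned into one with the lowest two levels
empty by moving at most two electrons. This costs at most $2w$, and at most
$\binom{N+2}{2}\le n^2$ configurations have the same image. Hence
$Z_N(0)\le n^2e^{2\beta w}Z_N(\lambda)$, and the convexity of $\ln Z_N$ gives
$\lambda\langle Y\rangle_x\le2(w+T\ln n)$. At a zero of $F$ with $x>1/2$ we
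have
$\Gamma_{RL}/2<\langle D_L^\dagger D_R\rangle_x\le\langle Y\rangle_x/2$, and
Eq.~(\ref{eq:window}) follows. For $\lambda<0$ one exchanges electrons and
holes.

We turn to the number and the direction of the lapses. Differentiation of $F$
gives
\begin{equation}
F'=\Gamma_{RL}+\beta\lambda'\left[J-F\langle Q_{LL}+Q_{RR}\rangle_x\right],
\qquad
J=T\int_0^\beta d\tau\,\langle Q_{RL}(\tau)(Q_{LL}+Q_{RR})\rangle_x .
\label{eq:slope}
\end{equation}
The slope of $F$ at a zero is thus controlled by $J$, and the sign of
${\rm Im}\,t$ by $I$. We show that both are positive throughout the valley
whenever
\begin{equation}
w\le\frac{r\,T}{30}.
\label{eq:cond}
\end{equation}

Let $L_i,R_i$ be the components of $v_L,v_R$ in a real eigenbasis of $K$, let
$n_i$ be the occupation operators of that basis, and put
$\nu_i=\langle n_i\rangle_x$. In this basis
$Q_{RL}=\sum_{ij}R_iL_j(x\delta_{ij}-d_j^\dagger d_i)$, and similarly for the
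other components. In the average of two such operators only the diagonal terms
and the back and forth hops contribute. Carrying out the time integrals, we
find that $I$ and $J$ have the same form,
\begin{equation}
\sum_{ij}R_iL_i\,(R_j^2+L_j^2)\,M_{ij},\qquad
M_{ij}=\langle(x-n_i)(x-n_j)\rangle_x+
\langle n_j(1-n_i)\rangle_x\,k(\beta E_i-\beta E_j).
\label{eq:M}
\end{equation}
Here $k(u)=u/(e^u-1)$ for $I$ and $k(u)=(1-e^{-u})/u$ for $J$. Both functions
satisfy $k(0)=1$, $-1\le(\ln k)'\le0$ and $k(-u)=e^uk(u)$. The last property,
together with detailed balance, makes $M$ symmetric, which was used in
collecting the terms.

Exchanging electrons and holes ($n_i\to1-n_i$, $x\to1-x$, $h\to-h$, hence
$K\to-K$) leaves Eq.~(\ref{eq:M}) invariant. It is therefore enough to treat
$x\le1/2$, where $\lambda\le0$. The occupations are ordered,
$\nu_1\ge\nu_2\ge\dots$, and
\begin{equation}
M_{11}=x^2(1-\nu_1)+(1-x)^2\nu_1\ge\frac{\nu_1}4,\qquad
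M_{11}-M_{22}=(1-2x)(\nu_1-\nu_2)\ge0 .
\label{eq:diag}
\end{equation}

We next show that $M_{ij}$ varies slowly with the energies. Write
$M_{ij}=x^2-x(\nu_i+\nu_j)+P_{ij}$, with
\[
P_{ij}=\langle n_in_j\rangle_x+
\langle n_j(1-n_i)\rangle_x\,k(\beta E_i-\beta E_j).
\]
The matrix $P$ is symmetric, and choosing $E_i\ge E_j$ shows that
$0\le P_{ij}\le\nu_1$. Let $\delta=\beta|E_i-E_{i'}|$. Interchanging the
occupations of $i$ and $i'$ changes a Boltzmann weight by a factor between
$e^{-\delta}$ and $e^\delta$. Replacing $E_i$ by $E_{i'}$ changes $k$ by a
factor in the same range. Therefore $|\ln(\nu_{i'}/\nu_i)|\le\delta$, and
$|\ln(P_{i'j}/P_{ij})|\le2\delta$ for $j\ne i,i'$. The latter bound holds also
for $j=i$, because $P_{ii}=\nu_i$ and
$P_{i'i}=\langle n_i[n_{i'}+(1-n_{i'})k(\pm\delta)]\rangle_x$. The case $j=i'$
is the same. Using $1-e^{-u}\le u$ and $x\le1/2$, we obtain
\begin{equation}
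|M_{ij}-M_{i'j}|\le\tfrac52\,\beta\nu_1|E_i-E_{i'}| .
\label{eq:lip}
\end{equation}

Regard the numbers $M_{ij}$ as the eigenvalues of a diagonal operator $\hat M$
on $\mathbb R^n\otimes\mathbb R^n$. The sum in Eq.~(\ref{eq:M}) is then
\begin{equation}
\sum_{b=1,2}\Gamma_b\,(v_R\otimes e_b)\cdot\hat M\,(v_L\otimes e_b).
\label{eq:tensor}
\end{equation}
Since $\lambda\le0$, Weyl's inequality gives $|E_a-\lambda\Gamma_a|\le w/2$
for $a=1,2$, whence $\|(K-E_a)e_a\|\le w$. Applying Eq.~(\ref{eq:lip}) to both
indices, we conclude that
\begin{equation}
\|(\hat M-M_{ab})\,e_a\otimes e_b\|\le5\beta w\nu_1,\qquad a,b=1,2 .
\end{equation}
We expand $v_L$ according to Eq.~(\ref{eq:svd}) and replace $\hat M$ by
$M_{ab}$ in each term of Eq.~(\ref{eq:tensor}). The error is at most
$5\sqrt2\,\beta w\nu_1\Gamma|v_L||v_R|$. The terms with $M_{12}$ and $M_{21}$
cancel, and by Eq.~(\ref{eq:diag}) what remains is
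\begin{equation}
S=\rho\left(\Gamma_1^2M_{11}-\Gamma_2^2M_{22}\right)
\ge\Gamma_{RL}\Gamma M_{11}\ge\tfrac14\Gamma_{RL}\Gamma\nu_1 .
\label{eq:S}
\end{equation}
Hence
\begin{equation}
|I-S|,\;|J-S|\;\le\;\frac{20\sqrt2\,w}{rT}\,S .
\label{eq:IJ}
\end{equation}
As $20\sqrt2<30$, Eq.~(\ref{eq:cond}) implies $I>0$ and $J>0$ for all $x$. By
Eq.~(\ref{eq:slope}) the slope of $F$ is then positive at every zero. In view
of Eq.~(\ref{eq:ends}) there is exactly one zero, $x_0$.

The profile of the lapse follows from Eq.~(\ref{eq:main}). Near any simple
zero $x_0$ of $F$, the function $F_U$ has for large $U$ a single zero
$x_U'\to x_0$. For $x=x_U'+\xi/U$ with bounded $\xi$,
\begin{equation}
\tilde U^2t\to x_0(1-x_0)F'(x_0)\,\xi+B(x_0)+iI(x_0).
\label{eq:local}
\end{equation}
The term $B$ only moves the center to a point $x_U=x_U'+O(1/U)$. If $x_0$ is
the only zero, then on any closed subinterval $\tilde UF_U$ has the sign of
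$\xi$ and exceeds a fixed multiple of $|\xi|$ in modulus. The other terms of
Eq.~(\ref{eq:main}) are bounded. The phase is therefore uniformly close to
$\pi$ or to $0$ where $|\xi|$ is large. This gives our second result.

(II) {\em Under the condition (\ref{eq:cond}), for any $n$ and any ratio
$\Gamma/T$, each valley contains exactly one lapse, and it is $-\pi$. On every
closed subinterval of the valley ${\rm Im}\,t>0$ for large $U$, and
uniformly}
\begin{equation}
\theta=\frac\pi2-\arctan\frac{U(x-x_U)}{\gamma}+o(1),\qquad
\gamma=\left.\frac{I}{x(1-x)\left(\Gamma_{RL}+\beta\lambda'J\right)}
\right|_{x=x_0}>0 .
\label{eq:shape}
\end{equation}

The half width $\gamma$, which was a free parameter in Ref.~\cite{OG}, is thus
fixed by the model and does not depend on $U$. For degenerate levels $I=J=S$,
and
\begin{equation}
\frac1\gamma=x_0(1-x_0)\left[\frac{\Gamma_{RL}}{I(x_0)}
+\frac{\lambda'(x_0)}{T}\right].
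\label{eq:gamma}
\end{equation}
Let us vary $\Gamma/T$ at fixed ratios of the couplings. For $\Gamma/T\to0$
all $\nu_i$ tend to $N/n$. Then $x_0\to N/n$ and
$I(x_0)\simeq\Gamma_{RL}\Gamma x_0(1-x_0)$, and the first term of
Eq.~(\ref{eq:gamma}) dominates. For $\Gamma/T\to\infty$ the argument leading
to Eq.~(\ref{eq:ends}) fixes the sign of $F$ at every $x\neq1/2$, so that
$x_0\to1/2$. Now the second term dominates, because
$\Gamma_{RL}/I\le4n/\Gamma$ by Eq.~(\ref{eq:S}). We find
\begin{equation}
\gamma\simeq\Gamma\quad(\Gamma\ll T),\qquad
\gamma\simeq\pi T\left(1+\frac1{2\kappa}\right)\quad(\Gamma\gg T).
\label{eq:limits}
\end{equation}
Both values are the same in all valleys. The first agrees with the two--level
estimate of Ref.~\cite{Hackenbroich}. The second is independent of the
couplings and reduces to $\pi T$ for wide bands. It differs from the width
proportional to $T^2$ found for independent electrons \cite{Silva}.

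The assumption $\Gamma_{RL}\ne0$ cannot be omitted. If $v_L\cdot v_R=0$ and
$H'=0$, the total charge of the left lead and of the orbital $v_L$ is
conserved, and $t$ vanishes identically.

Some restriction on $w/T$ is likewise needed in (II). Take $n=4$, $N=2$ and
\begin{equation}
h={\rm diag}\left(-\tfrac w2,0,0,\tfrac w2\right),\quad
v_L=v\left(1,\tfrac12,\tfrac12,1\right),\quad
v_R=v\left(1,-\tfrac12,-\tfrac12,1\right),
\end{equation}
so that $\Gamma_{RL}=3v^2/2$. At $x=1/2$ we have $K=h$, $\nu_1+\nu_4=1$ and
$\nu_2=\nu_3=1/2$, hence $F(1/2)=0$. At this point $M$ depends on $w/T$ only.
For $w/T\to\infty$ the diagonal entries and $M_{23}$ tend to $1/4$, $M_{14}$
tends to $-1/4$, and the entries connecting an outer level with a middle one
tend to zero. By Eq.~(\ref{eq:M}) both $I$ and $J$ tend to $-v^4/8$. Fix $w/T$
so large that both are negative. For $v^2\ll T$, Eq.~(\ref{eq:slope}) gives
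$F'(1/2)>0$, and Eq.~(\ref{eq:local}) describes an {\em upward} step of $\pi$.
For $v^2\gg T$ we get $F'(1/2)<0$, and by Eq.~(\ref{eq:ends}) the valley
contains at least {\em three} lapses. Both features persist under small
changes of $h$, $v_L$ and $v_R$. The second one occurs for arbitrarily large
$\Gamma/w$. Strongly overlapping levels alone therefore do not guarantee a
single lapse per valley.

We finally comment on the scope of these results. They are asymptotic in $U$
at fixed $T>0$, and we have not estimated how large $U$ must be. The Kondo
regime \cite{Kashcheyevs,SI2} and the line shapes of the resonances themselves
lie outside this limit. For well separated levels, $w\gg\Gamma$, a lapse
guaranteed by (I) may be exponentially close to $x=0$ or $x=1$, and is then
resolved only for exponentially large $U$, as in Ref.~\cite{SI}. There is thus
no conflict with the irregular sequences found at moderate $U$
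\cite{Karrasch} and in experiments \cite{Avinun,Edlbauer}.

To conclude, a strongly blockaded dot with any number of levels and generic
couplings has an odd number of phase lapses in each valley. When the
temperature is large compared with the spread of the levels, in the sense of
Eq.~(\ref{eq:cond}), there is a single lapse of $-\pi$ with the profile
(\ref{eq:shape}). The crossover of its width, Eq.~(\ref{eq:limits}), could be
tested in a dot with a group of nearly degenerate levels.

\begin{thebibliography}{99}
\bibitem{Continuum}
Traces are first taken for leads with finitely many states, and the continuum
limit is performed at fixed $U$. The norm of $H_T$ stays bounded in this
limit. The expansion in $H_T$ therefore converges uniformly, and the limit may
be taken term by term.
\bibitem{Spin}
Result (I) holds also with spin, for spin independent tunneling, the amplitude
summed over spin, and $1\le N\le2n-1$. The proof of Eq.~(\ref{eq:main}) is
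unchanged when $\alpha$ labels both lead and spin. On the highest eigenspace
of $Y$ the orbital $e_1$ holds exactly $\min(N,2)$ electrons and $e_2$ holds
no more than that. The analogous statement for holes holds on the lowest
eigenspace. This again gives Eq.~(\ref{eq:ends}). We do not claim (II) for
electrons with spin.
\end{thebibliography}

\end{document}
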